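\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sInv}{\operatorname{sInv}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ima}{\operatorname{im}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\qf}[1]{\langle #1\rangle_{\mathit{qf}}}
\newcommand{\KA}[1]{\langle #1\rangle_{\mathit{KA}}}
\newcommand{\IC}[1]{\langle #1\rangle_{\mathit{inv},\bigcap}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{infd}[theo]{Informal Discussion}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{Rigid structures with homogeneous reducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"orner, Goldstern and Shelah found a rigid structure on $\omega_1$ whose
theory is $\omega$-categorical and whose reducts to finite languages are
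homogeneous. Its definable relations are closed under invariant operations
and arbitrary intersections, but not under $\sInv\Aut$.

We give a short proof of their theorem. It repeats a single free
amalgamation step $\omega$ times, and it works on every uncountable set.
\end{abstract}

\maketitle

\section{Introduction}

Given a set $R$ of finitary relations on a set $A$, let $\sInv\Aut R$ consist
of the relations that are fixed by every automorphism of $R$. By which
operations can these relations be produced from $R$?

The question goes back to Krasner \cite{Kra}. On a finite set, first order
definitions suffice. On a countable set one needs arbitrary intersections as
well. For general $A$, P\"oschel gave an answer that uses operations with
$|A|$ arguments. (These results are surveyed in \cite[Section~2]{BGS}.) If we
want only finitely many arguments, the natural candidates are the
\emph{invariant} operations, those which commute with all permutations
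of~$A$. B\"orner \cite[Problem 2.5.2]{Boe} asked whether they always suffice,
together with arbitrary intersections.

B\"orner, Goldstern and Shelah \cite[Theorem 3.11]{BGS} showed that they do
not. Their counterexample is a rigid structure
$(\omega_1;\varrho_1,\varrho_2,\ldots)$ with an $\omega$-categorical theory,
in which every reduct $(\omega_1;\varrho_1,\ldots,\varrho_m)$ is homogeneous.
Their proof, the only one known to us, begins with a system of axioms and a
quantifier elimination. The structure is then built from countable models by
a recursion of length $\omega_1$ with bookkeeping. Each successor step
contains two nested recursions of length $\omega$, during which one records
the tuples that fail to reflect the well-order.

Here we prove the same theorem by one recursion of length $\omega$, in which
all stages are uncountable and \emph{the relation $\varrho_n$ is not
introduced before stage $n$}. No axioms, bookkeeping or record of exceptions
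are needed. The proof also covers every uncountable cardinality, whereas the
extension indicated without proof in \cite[Remark 3.12]{BGS} assumes
uncountable cofinality.

We keep three ideas from \cite{BGS}: to use one irreflexive relation of each
arity, to derive the closure properties from the homogeneity of the reducts,
and to code a well-order by long increasing tuples. Amalgamation and the
extension of partial automorphisms along a chain are standard tools, going
back to Fra\"iss\'e \cite{Fra} and J\'onsson \cite{Jon}; see \cite{BK} for a
recent treatment of uncountable homogeneous structures. What is new is the
order in which these things are done.

Section~2 fixes the notation, and Section~3 contains the proof. In
Section~4, which the proof does not need, we show that a small change yields
a model of the particular theory used in \cite{BGS}. The only result that we
use without proof is the theorem of Ryll-Nardzewski.

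\section{Preliminaries}

\subsection*{Notation}

We work in ZFC. By $\Rel(A)$ we denote the set of all relations
$\varrho\subseteq A^m$ with $1\le m<\omega$. Maps act on tuples
$\ul a=(a_1,\ldots,a_m)$ coordinatewise, and $g[\varrho]$ is the image of
$\varrho$ under $g$. For $Q\subseteq\Rel(A)$, the group $\Aut Q$ consists of
the permutations $g$ of $A$ with $g[\varrho]=\varrho$ for all $\varrho\in Q$.
For a set $G$ of permutations, $\sInv G$ consists of the relations $\varrho$
with $g[\varrho]=\varrho$ for all $g\in G$. A structure is \emph{rigid} if
the identity is its only automorphism.

Formulas are first order, may use equality, and have no parameters. The
theorem of Ryll-Nardzewski \cite[Theorem 6.3.1]{Hod} says that the theory of
an infinite structure in a countable language is $\omega$-categorical if and
only if the structure has only finitely many definable relations of each
arity.

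\subsection*{Invariant operations}

An \emph{operation} takes finitely many relations of fixed arities to a
relation of a fixed arity. An operation $F$ is \emph{invariant} if
\[
F(g[\tau_1],\ldots,g[\tau_k])=g[F(\tau_1,\ldots,\tau_k)]
\]
for all arguments $\tau_1,\ldots,\tau_k$ and all permutations $g$ of $A$.

\begin{defi}
Let $Q\subseteq\Rel(A)$. The \emph{Krasner algebra} $\KA Q$ is the set of
relations definable in $(A;Q)$, and $\qf Q$ is the set of those definable
without quantifiers. By $\IC Q$ we denote the closure of $Q$ under all
invariant operations and under arbitrary intersections of relations of equal
arity. (In arity $m$, the empty intersection is $A^m$.)
\end{defi}

Operations defined by formulas are invariant, because isomorphisms preserve
formulas. Moreover, a permutation that fixes the arguments of an invariant
operation, or of an intersection, also fixes the result. Thus $\sInv\Aut Q$
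is closed under both, and
\begin{equation}\label{incl}
Q\subseteq\qf Q\subseteq\KA Q\subseteq\IC Q\subseteq\sInv\Aut Q.
\end{equation}

\subsection*{Partial automorphisms}

A \emph{partial automorphism} of $(A;Q)$ is an injection $p$ from a subset of
$A$ into $A$ such that $\ul a\in\varrho\iff p(\ul a)\in\varrho$ for all
$\varrho\in Q$ and all tuples $\ul a$ from $\dom p$. Its domain may be
infinite. We call $(A;Q)$, or just $Q$, \emph{homogeneous} if each finite
partial automorphism is the restriction of an automorphism.

\begin{lemma}\label{lemfinite}
If $Q$ is finite and homogeneous, then $\qf Q=\KA Q=\sInv\Aut Q$.
\end{lemma}

\begin{proof}
Classify the tuples in $A^k$ by the atomic formulas they satisfy. There are
finitely many classes, each of them in $\qf Q$. If $\ul a$ and $\ul b$ lie in
the same class, then $a_i\mapsto b_i$ is a finite partial automorphism, so
some automorphism takes $\ul a$ to $\ul b$. Hence every $k$-ary relation in
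$\sInv\Aut Q$ is a union of classes and belongs to $\qf Q$. Now use
\eqref{incl}.
\end{proof}

\section{A construction in countably many steps}

A relation is \emph{irreflexive} if none of its tuples has a repeated entry.
From now on, a \emph{model} is a structure
$\ul M=(M;\varrho_1,\varrho_2,\ldots)$ with a finite or infinite list of
relations, in which $\varrho_m$ is $m$-ary and irreflexive. For a set $S$ of
indices, $\ul M^{[S]}$ is the reduct $(M;(\varrho_m)_{m\in S})$.

The first lemma is a form of \cite[Lemma 3.1]{BGS}. It leaves us with only
two things to arrange, homogeneity of the reducts and rigidity.

\begin{lemma}\label{lemreduce}
Let $\ul A=(A;(\varrho_m)_{m\ge1})$ be an infinite model, and suppose that
every finite subset of $R=\{\varrho_m\mid m\ge1\}$ is homogeneous. Then
$\qf R=\KA R=\IC R$, and this set has only finitely many members of each
arity. In particular, the theory of $\ul A$ is $\omega$-categorical.
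\end{lemma}

\begin{proof}
By Lemma~\ref{lemfinite}, $\qf R$ is the directed union of the sets
$\sInv\Aut Q$ for finite $Q\subseteq R$. So it is closed under invariant
operations. By irreflexivity, an atomic formula in $x_1,\ldots,x_k$ that uses
$\varrho_m$ with $m>k$ is always false. Hence $\qf R$ has only finitely many
$k$-ary members, and is therefore closed under arbitrary intersections. The
claims follow from \eqref{incl} and Ryll-Nardzewski's theorem.
\end{proof}

Fix an uncountable set $A$ with a well-order $<$. Partition $A$ into $\omega$
pieces of cardinality $|A|$, and let $A_n$ be the union of the first $n$
pieces. For $n\ge1$ put
\[
\sigma_n:=\{(a_1,\ldots,a_n)\in (A_n)^n\mid a_1<\cdots<a_n\}.
\]
Our model will satisfy
\begin{equation}\label{code}
\varrho_n\cap (A_n)^n=\sigma_n\qquad\text{for all }n\ge1.
\end{equation}

\begin{infd}
Condition \eqref{code} alone implies rigidity. It is the ``law'' of
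\cite[3.4]{BGS}, except that the threshold function $h$ of that paper is now
fixed in advance: $h(a)<n$ if and only if $a\in A_n$. We can afford to fix it
because $A_n$ will carry only the first $n$ relations while we extend partial
automorphisms into $A_{n+1}$. After this step nothing has yet been said about
$\varrho_{n+1}$, so we are free to start it as $\sigma_{n+1}$.
\end{infd}

\begin{defi}
A \emph{task} for a model $\ul M=(M;\varrho_1,\ldots,\varrho_n)$ is a pair
$(p,S)$, where $S\subseteq\{1,\ldots,n\}$ and $p$ is a partial automorphism of
$\ul M^{[S]}$. The task is \emph{finite} if $p$ is finite.
\end{defi}

We treat all tasks at once, gluing to $\ul M$ one copy of $\ul M^{[S]}$ along
$p$ for each of them.

\begin{lemma}\label{lemstep}
Let $T$ be a set of tasks for $\ul M=(M;\varrho_1,\ldots,\varrho_n)$, and let
$N\supseteq M$ with $|N\setminus M|\ge|T\times M|$. Then $\ul M$ is a submodel
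of a model $\ul N=(N;\varrho'_1,\ldots,\varrho'_n)$ such that, for each
$t=(p,S)\in T$, the map $p$ extends to a partial automorphism $e_t$ of
$\ul N^{[S]}$ with domain $M$.
\end{lemma}

\begin{proof}
For each $t=(p,S)\in T$, extend $p$ to an injection $e_t\colon M\to N$, in such
a way that the sets $e_t[M\setminus\dom p]$ are disjoint from $M$ and from
each other. Define irreflexive relations
\[
\varrho'_m:=\varrho_m\cup\bigcup\{e_t[\varrho_m]\mid t=(p,S)\in T,\ m\in S\}.
\]
Let $t=(p,S)\in T$, $m\in S$ and $\ul a\in M^m$.

If $e_t(\ul a)\in M^m$, then all entries of $\ul a$ lie in $\dom p$, so
$e_t(\ul a)\in\varrho_m\iff\ul a\in\varrho_m$. In particular, no task adds a
new tuple inside $M$, and $\ul M$ is a submodel of $\ul N$.

If $e_t(\ul a)\notin M^m$, then some entry of $e_t(\ul a)$ lies outside $M$ and
outside the image of every $e_u$ with $u\ne t$. So $e_t(\ul a)$ belongs to
$\varrho'_m$ if and only if it belongs to $e_t[\varrho_m]$.

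In both cases, $e_t(\ul a)\in\varrho'_m\iff\ul a\in\varrho_m$.
\end{proof}

Now we define, for $n\ge1$, a model $\ul A_n$ on $A_n$ with $n$ relations, and
a set $T_n$ of at most $|A|$ tasks for it. Let $\ul A_1:=(A_1;\sigma_1)$, and
let $T_1$ be the set of its finite tasks. Given $\ul A_n$ and $T_n$, apply
Lemma~\ref{lemstep} with $N=A_{n+1}$, and obtain $\ul A_{n+1}$ by appending
$\sigma_{n+1}$ to the resulting list of relations. Put
\[
T_{n+1}:=\{(e_t^{-1},S)\mid t=(p,S)\in T_n\}\ \cup\
\{\text{all finite tasks for }\ul A_{n+1}\}.
\]
This is again a set of at most $|A|$ tasks.

Let $\varrho_m$ be the union of the $m$-ary relations of the models $\ul A_n$,
$n\ge m$, and let $\ul A:=(A;(\varrho_m)_{m\ge1})$. Then each $\ul A_n$ is a
submodel of $(A;\varrho_1,\ldots,\varrho_n)$. In particular, \eqref{code}
holds.

\begin{lemma}\label{lemhom}
For every finite $S$, the reduct $\ul A^{[S]}$ is homogeneous.
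\end{lemma}

\begin{proof}
Let $p_0$ be a finite partial automorphism of $\ul A^{[S]}$. Then
$(p_0,S)\in T_n$ for some $n$. Following this task through the construction,
we obtain tasks $(p_k,S)\in T_{n+k}$ with $p_k\subseteq p_{k+1}^{-1}$ and
$\ima p_{k+1}=A_{n+k}$. Thus
\[
p_0\subseteq p_1^{-1}\subseteq p_2\subseteq p_3^{-1}\subseteq\cdots
\]
is a chain of partial automorphisms of $\ul A^{[S]}$. The domain of its union
contains $A_n,A_{n+2},\ldots$, and the image contains
$A_{n+1},A_{n+3},\ldots$. So the union is an automorphism of $\ul A^{[S]}$
extending $p_0$.
\end{proof}

\begin{lemma}\label{lemrigid}
The model $\ul A$ is rigid.
\end{lemma}

\begin{proof}
Let $g$ be an automorphism, and let $x<y$. The sets
$B_n:=A_n\cap g^{-1}[A_n]$ form an increasing chain with union $A$. Since $A$
is uncountable, $B_n$ is infinite and contains $x$ and $y$ for all large $n$.
Fix such an $n\ge2$, and choose a strictly increasing $n$-tuple $\ul a$ from
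$B_n$ that has $x$ and $y$ among its entries. By \eqref{code} we have
$\ul a\in\varrho_n$, and hence
\[
g(\ul a)\in\varrho_n\cap(A_n)^n=\sigma_n .
\]
So $g(\ul a)$ is strictly increasing too, and $g(x)<g(y)$. Thus $g$ is an
automorphism of the well-order $(A;<)$, and must be the identity.
\end{proof}

This completes the construction, and we arrive at the theorem. For
$A=\omega_1$ it is the main result of \cite{BGS}.

\begin{theo}\label{theomain}
On every uncountable set $A$ there is a structure
$\ul A=(A;(\varrho_m)_{m\ge1})$, with $\varrho_m$ an irreflexive $m$-ary
relation, such that
\begin{enumerate}
\item[(a)] the theory of $\ul A$ is $\omega$-categorical;
\item[(b)] every reduct of $\ul A$ to a finite language is homogeneous;
\item[(c)] $\ul A$ is rigid.
\end{enumerate}
For $R=\{\varrho_m\mid m\ge1\}$, the set $\KA R$ is countable, and
\[
\KA R=\IC R\subsetneq\sInv\Aut R=\Rel(A).
\]
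\end{theo}

\begin{proof}
Lemmas \ref{lemhom} and \ref{lemrigid} give (b) and (c). By
Lemma~\ref{lemreduce}, (a) holds and $\KA R=\IC R$ is countable. By (c),
$\sInv\Aut R$ is the uncountable set $\Rel(A)$.
\end{proof}

\begin{rema}
As in \cite{BGS}, the well-order is definable in $\ul A$ in higher order
logic. It is the only linear order that satisfies \eqref{code} for some
increasing sequence of sets with union $A$. Indeed, suppose that $<'$ and
$(A'_n)$ also satisfy \eqref{code}, and let $x<y$. For large $n$ there is a
$<$-increasing $n$-tuple in $A_n\cap A'_n$ through $x$ and $y$. It lies in
$\varrho_n$, so it is $<'$-increasing, and $x<'y$.
\end{rema}

\section{A variant with extension axioms}

The structure in \cite{BGS} satisfies a specific theory $\mathcal T$
\cite[Definition 3.3]{BGS}. Its axioms say that the relations are irreflexive,
and that any consistent choice of relations between a new point and finitely
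many given points is realized. To obtain these axioms as well, we only have to
change the $\sigma_n$ on a countable set. In this section all models have one
relation for each $m\ge1$.

\begin{theo}
The model $\ul A$ in Theorem~\ref{theomain} can be chosen so that, for every
finite model $\ul M$, each embedding of a (possibly empty) submodel of $\ul M$
into $\ul A$ extends to an embedding of $\ul M$. In particular, $\ul A$ then
satisfies $\mathcal T$.
\end{theo}

\begin{proof}
By irreflexivity, there are only countably many finite models up to
isomorphism. Realize their disjoint union as a model
$\ul C=(C;(\tau_m)_{m\ge1})$ on a countable set $C\subseteq A_1$. Carry out the
construction of Section~3 with $(\sigma_n\setminus C^n)\cup\tau_n$ in place
of $\sigma_n$. Then $\ul C$ is a submodel of $\ul A$.

The proof of Lemma~\ref{lemhom} is unchanged. In the proof of
Lemma~\ref{lemrigid}, pick $z\in A\setminus(C\cup g^{-1}[C])$, take $n\ge3$ so
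large that also $z\in B_n$, and include $z$ among the entries of $\ul a$. Then
neither $\ul a$ nor $g(\ul a)$ lies in $C^n$, and the argument applies as
before. So all conclusions of Theorem~\ref{theomain} hold.

Now let $e$ embed a submodel of a finite model $\ul M$ into $\ul A$, and let $f$
embed $\ul M$ into $\ul C$. By Lemma~\ref{lemhom}, the finite partial
automorphism $e\circ f^{-1}$ extends to some
$g\in\Aut\{\varrho_1,\ldots,\varrho_{|M|}\}$. The map $g\circ f$ extends $e$. It
is an embedding, since an irreflexive relation of arity greater than $|M|$ is
empty on every set of $|M|$ points.
\end{proof}

\end{document}
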